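\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\etal}{\textit{et al}}
\newcommand{\Var}{\mbox{Var}}
\newcommand{\Cov}{\mbox{Cov}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Pz}[1]{\mathbb{P}_{n,#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\title{Marginal mean estimation in randomised trials without conditions on the baseline covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean outcome under each treatment in a randomised trial is often estimated by averaging the predictions of a canonical generalised linear model over all patients. This estimator tolerates misspecification of the model, but existing proofs restrict the covariates or assume that the fit converges. We determine when these conditions can be dropped. For main effects models with $o(n)$ covariates, we give a necessary and sufficient condition on the variance function $V$ for consistency under all covariate distributions. The threshold lies at $V(\mu)\asymp|\mu|\log\log|\mu|$. With a fixed number of covariates, we show that the estimator is asymptotically normal under every covariate distribution when $V$ is bounded, and that root-$n$ consistency can fail whenever $V$ tends to infinity. Poisson regression falls between the two thresholds. It is always consistent, but its worst case rate is $1/\log n$, and it can lose the root-$n$ rate with a single exponential or log-normal covariate. Capping its variance function restores valid inference whenever the outcomes have finite variance.
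\end{abstract}

\section{Introduction}
The analysis of a randomised trial commonly involves a regression of the outcome on treatment group and baseline covariates. The fitted model yields an estimate of the mean outcome under a given treatment: one predicts every patient's outcome under that treatment and takes the average \cite{Qu}. This is known as the marginal mean, standardisation or g-computation estimator. Regulatory guidance supports its use, and asks that adjusted inference be valid under roughly the assumptions needed for an unadjusted analysis \cite{FDA}.

Bartlett \cite{Bartlett} showed that for a canonical generalised linear model (GLM) the estimator is consistent even if the model is misspecified, and derived its variance when the covariates are random. His argument presumes that the coefficients converge to a solution of the population score equations. Rosenblum and van der Laan \cite{Rosenblum} had obtained the same robustness for bounded variables, assuming a bounded maximiser of the expected log likelihood. Later theory allows more general working models and designs. Wang \etal\ \cite{Wang} use the regularity conditions of M-estimation. Guo and Basse \cite{Guo} and Bannick \etal\ \cite{Bannick} assume that the predictions converge in mean square, and add an entropy condition or use cross-fitting. Recent work on small samples and many covariates \cite{Zhang,Zhao,Alene} addresses bias, with theory under moment or boundedness conditions.

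Such conditions concern the tails of the covariates and the behaviour of a model which may be wrong. Randomisation guarantees neither. In this paper we ask which canonical GLMs need none of them. We allow covariates without any moments, collinearity, separation, and coefficients which have no limit. The answer depends on the growth of the variance function, with one threshold for consistency and a lower one for root-$n$ inference. We are not aware of earlier results giving either threshold. The difficulty lies with models whose mean is unbounded, since a few patients with extreme covariates can then receive very large predictions.

In Section \ref{main} we define the estimator and establish the two thresholds. In Section \ref{counts} we study Poisson regression and describe a modification which is valid for all covariate distributions. Section \ref{strat} concerns stratified randomisation, and Section \ref{discussion} is a discussion. The proofs are in the appendices.

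\section{Baseline adjusted marginal mean estimation}
\label{main}
Let $X\in\R^p$ denote a patient's baseline covariates and $Y^1,\dots,Y^k$ their potential outcomes under $k\ge2$ treatments. These are independent and identically distributed across $n$ patients. Except in Section \ref{strat}, the assignments $Z_i$ are drawn independently of each other and of these variables, with fixed probabilities $P(Z=z)=\pi_z>0$. We observe $(X,Z,Y)$, where $Y=Y^Z$, and wish to estimate $\mu(z)=E(Y^z)$. We write $\Pn$ for the average over all patients, $\Pz{z}$ for the average in group $z$, and $\hat\pi_z$ for the proportion assigned to that group. The crude estimator is $\hat\mu_1(z)=\Pz{z}Y$.

\subsection{Outcome model specification and estimation}
A canonical GLM, or quasi-likelihood model, is determined by a positive continuous variance function $V$ on an open interval $\M$ of means. We assume that near any finite endpoint of $\M$ the function $V$ is bounded and $\int ds/V(s)$ diverges, as is true of the usual families. Fix $\mu_0\in\M$ and put
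\[
g(y)=\int_{\mu_0}^y\frac{ds}{V(s)},\qquad \Theta=g(\M),\qquad m=g^{-1},\qquad \Phi(y)=\int_{\mu_0}^y g(s)\,ds .
\]
Thus $g$ is the canonical link and $\Theta$ is the range of the linear predictor. Outcomes take values in the closure of $\M$. Half the unit deviance is
\[
\ell(y,\eta)=\int_{m(\eta)}^y\frac{y-s}{V(s)}\,ds=\Phi(y)+\int_0^\eta m(t)\,dt-y\eta\ \ge0 .
\]
In particular $\Phi(y)=\ell(y,0)$. The condition $E\Phi(Y)<\infty$ means a finite variance for linear regression and $E(Y\log^+Y)<\infty$ for Poisson regression. It is automatic for logistic regression.

The working model has main effects of treatment and covariates, with mean $m(\alpha_z+\beta^Tx)$. We do not assume that it is correct. The estimate $\hat\theta=(\hat\alpha,\hat\beta)$ minimises
\[
R_n(\theta)=\Pn\ell(Y,\alpha_Z+\beta^TX).
\]
Write $\hat\eta_i=\hat\alpha_{Z_i}+\hat\beta^TX_i$ and $\hat h_i=m(\hat\eta_i)$. If no minimiser exists, as under separation, $\hat\theta$ may be any measurable choice satisfying
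\begin{equation}
R_n(\hat\theta)\le\inf R_n+\frac1n,\qquad
\max_z\big|\Pn 1(Z=z)(Y-\hat h)\big|\le\frac1n,\qquad
\big|\Pn(Y-\hat h)\hat\eta\big|\le\frac1n. \label{fit}
\end{equation}
A minimiser satisfies \eqref{fit} by the score equations. When $\Theta=\R$, so does the minimiser $\theta_\lambda$ of $R_n(\theta)+\lambda|\theta|^2$ for small enough $\lambda>0$. Indeed, as $\lambda\downarrow0$ we have $R_n(\theta_\lambda)\to\inf R_n$ and $\lambda|\theta_\lambda|^2\to0$, while $\nabla R_n(\theta_\lambda)=-2\lambda\theta_\lambda$.

\subsection{Estimation of $\mu(z)$}
With $\hat h(x,z)=m(\hat\alpha_z+\hat\beta^Tx)$, the marginal mean estimator is
\[
\hat\mu_2(z)=\Pn\hat h(X,z).
\]
If one of the linear predictors in this average lies outside $\Theta$, the estimate does not exist, and we count its error as infinite.

\subsection{Consistency}
To allow a growing number of covariates, we let the population change with $n$. Call a sequence of populations \emph{admissible} if $p=o(n)$ and, for every $z$, $E\Phi(Y^z)$ is bounded and $\mu(z)$ stays in a compact subset of $\M$. The distribution of $X$ is unrestricted. The relevant condition on the model is
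\begin{equation}
\Theta=\R,\quad\mbox{and for every }\delta\in\R,\quad
\frac{m\{g(\mu)+\delta\}}{\Phi(\mu)}\to0\quad\mbox{as }|\mu|\to\infty\mbox{ in }\M. \label{C}
\end{equation}
It holds trivially when $\M$ is bounded.

\begin{theorem}\label{consistency}
(a) We have $\hat\mu_2(z)-\mu(z)\to0$ in probability, for all $z$ and all admissible sequences of populations, if and only if \eqref{C} holds.

(b) Condition \eqref{C} holds if $V(\mu)=o(|\mu|\log\log|\mu|)$ as $|\mu|\to\infty$ in $\M$.

(c) Suppose that $V(\mu)\ge c|\mu|\log\log|\mu|$ near an infinite end of $\M$, for some $c>0$. Then $\hat\mu_2(1)$ is inconsistent for a single fixed population, whose outcomes lie in a compact subset of $\M$ and whose one covariate has all moments finite.
\end{theorem}

Linear, logistic and Poisson regression are therefore consistent whatever the covariates. The gamma, inverse Gaussian and negative binomial families with their canonical links are not. For these three, the examples have a predicted linear predictor outside $\Theta$ with probability bounded away from zero along a subsequence. When instead $V(\mu)\sim\mu\log\mu$, the predictions exist but their average can diverge.

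Condition \eqref{C} has a simple interpretation. The score equations prevent the total of $\Phi(\hat h_i)$ from exceeding that of $\Phi(Y_i)$, so one patient's fitted value $\mu$ can be as large as the solution of $\Phi(\mu)\asymp n$. Switching this patient to another treatment shifts their linear predictor by some $\delta$. The condition says that the resulting prediction is still $o(n)$.

\subsection{Variance}
Root-$n$ inference requires much slower growth of $V$.

\begin{theorem}\label{normality}
(a) Suppose that $V$ is bounded. Consider any fixed population with $E\Phi(Y^z)<\infty$ and $\mu(z)\in\M$ for all $z$. There is a square integrable function $h^*(X,z)$, with mean $\mu(z)$, such that $\Pn\{\hat h(X,z)-h^*(X,z)\}^2\to0$ in probability and
\begin{equation}
\hat\mu_2(z)-\mu(z)=\Pn\psi_z+o_p(n^{-1/2}),\qquad
\psi_z=h^*(X,z)-\mu(z)+\frac{1(Z=z)}{\pi_z}\{Y-h^*(X,z)\}. \label{linear}
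\end{equation}
Hence the $\sqrt n\{\hat\mu_2(z)-\mu(z)\}$ are jointly asymptotically normal, with mean zero and covariances $E(\psi_z\psi_{z'})$. These are consistently estimated by $\Pn\hat\psi_z\hat\psi_{z'}$, where $\hat\psi_z$ replaces $h^*$, $\mu(z)$ and $\pi_z$ by $\hat h$, $\hat\mu_2(z)$ and $\hat\pi_z$. If the working model is correct, then $h^*(X,z)=E(Y^z|X)$.

(b) Suppose that $V(\mu)\to\infty$ at an infinite end of $\M$. Then $\sqrt n\{\hat\mu_2(1)-\mu(1)\}$ is not bounded in probability for some fixed population, whose outcomes lie in a compact subset of $\M$ and whose one covariate has finite mean.
\end{theorem}

Thus, among variance functions with a limit in $[0,\infty]$ at each infinite end of $\M$, boundedness is necessary and sufficient for root-$n$ inference under all covariate distributions. The variance estimator in (a) is the one Bartlett \cite{Bartlett} gives for the augmented estimator. Since
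\[
E(\psi_z^2)=\Var(Y^z)+\frac{1-\pi_z}{\pi_z}E\{Y^z-h^*(X,z)\}^2,
\]
the Wald interval has asymptotically correct coverage whenever $Y^z$ is not constant. For linear regression the only assumption is finite variance of the outcomes, which is also the assumption behind the unadjusted interval. The limit $h^*$ need not belong to the working model.

\section{Count outcomes}
\label{counts}
\subsection{Poisson regression}
The Poisson variance function $V(\mu)=\mu$ lies between the two thresholds. In this case we can weaken the outcome condition and identify the worst case rate.

\begin{theorem}\label{poisson}
Let the working model be Poisson regression, and let the population be fixed, with $Y^z\ge0$ and $0<\mu(z)<\infty$ for all $z$.

(a) For every covariate distribution, $\hat\mu_2(z)$ is consistent. If also $E(Y\log^+Y)<\infty$, then $\hat\mu_2(z)-\hat\mu_1(z)=O_p(1/\log n)$.

(b) For any sequence with $\omega_n/\log n\to\infty$, there is a population with bounded outcomes and one covariate for which $\omega_n\{\hat\mu_2(1)-\mu(1)\}$ is not bounded in probability.

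(c) Suppose that $Y^1=\dots=Y^k=Y$, that $X$ is scalar and unbounded above, that $X$ and $Y$ have finite variances, and that $\Cov(X,Y)>0$. If $\hat\mu_2(z)$ is root-$n$ consistent for all $z$, then there is a $\beta>0$ with
\begin{equation}
E(e^{2\beta X})<\infty,\qquad \frac{E(Xe^{\beta X})}{E(e^{\beta X})}=\frac{E(XY)}{E(Y)}. \label{tilt}
\end{equation}
\end{theorem}

Part (c) shows that the loss of rate occurs for familiar distributions. If $X$ is log-normal, no $\beta>0$ satisfies \eqref{tilt}. So under no treatment effect, root-$n$ consistency fails for \emph{every} outcome of finite variance which is positively correlated with $X$. If $X$ is standard exponential and $Y=1(X>1)$, the equation forces $\beta=1/2$, and the moment condition fails.

\subsection{Robust estimation with a capped variance function}
Theorem \ref{normality} suggests a remedy in the spirit of Huber \cite{Huber}. Prespecify a cap $\tau>0$ and take $V(\mu)=\min(\mu,\tau)$ on $(0,\infty)$. Up to a shift absorbed by the intercepts, the mean function is
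\[
m(\eta)=\begin{cases}e^\eta,&\eta\le\log\tau,\\ \tau(1+\eta-\log\tau),&\eta>\log\tau.\end{cases}
\]
Here $V$ is bounded and $\Phi(y)\le C(1+y^2)$ on $[0,\infty)$, so we obtain the following.

\begin{corollary}
For the capped model, the conclusions of Theorem \ref{normality}(a) hold for every covariate distribution and all non-negative outcomes with positive mean and finite variance.
\end{corollary}

If none of the predictions from the Poisson maximum likelihood fit exceeds $\tau$, that fit also solves the capped score equations, and the estimates and standard errors are unchanged. The cap can therefore be set above any clinically plausible mean count.

\section{Stratified randomisation}
\label{strat}
Suppose that there is a fixed number of strata, and that given stratum membership the assignments are independent of the covariates and potential outcomes. Let $n_s$ be the size of stratum $s$ and $n_{sz}$ the number in it assigned to $z$. If $(n_{sz}-\pi_zn_s)/n\to0$ in probability, as with stratified permuted blocks, then \eqref{C} still implies consistency for all admissible sequences (Appendix \ref{appcons}). The strata need not appear in the working model.

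\section{Discussion}
\label{discussion}
The robustness of canonical GLMs to misspecification is usually stated for the whole class. Once the covariates are unrestricted, the class divides. Models with bounded variance function give valid confidence intervals, Poisson regression gives consistency only, and models whose variance function grows appreciably faster give neither. For count outcomes with skewed covariates, the capped model offers a guarantee that Poisson regression lacks.

Two restrictions in Theorem \ref{consistency} cannot simply be removed. Linear regression can be inconsistent when $p/n$ tends to any positive constant. With a separate slope in each group, every model with unbounded $\M$ is inconsistent for some covariate distribution. Both examples are in Appendix \ref{apprestr}.

Some questions remain. Theorem \ref{normality}(a) is proved only for simple randomisation and a fixed population. That theorem does not classify oscillating variance functions which are unbounded without tending to infinity. We have not treated variable follow-up or missing outcomes, nor studied how the choice of $\tau$ affects coverage in small trials.

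\appendix

\section{Asymptotic theory for $\hat\mu_2(z)$}
\subsection{Preliminaries}
Write $\|f\|_n^2=\Pn f^2$ and $[f]_F=\max\{-F,\min(f,F)\}$. Operations on vectors are coordinatewise, and $C$ denotes a constant that may change between uses. For a fixed treatment $z$, put
\[
u_i=\hat h(X_i,z),\qquad \xi_i=1(Z_i=z)-\pi_z,\qquad S(f)=n^{-1/2}\sum_{i=1}^n\xi_if_i .
\]
We use three standard results.

\medskip\noindent\textbf{(U)} Let $\mathcal F$ be a class of functions into $[-M,M]$ such that, for each $s$, the sets $\{f>s\}$ have Vapnik--Chervonenkis (VC) dimension at most $d$. Then $E\sup_{\mathcal F}|\Pn f-Ef|\le CM\sqrt{d/n}$. This follows by integrating \cite[Theorem 8.3.23]{Vershynin} over $s$. It also applies within each group. We may take $d=O(p+1)$ if, for each observation, $f$ is a monotone function of a linear predictor, or first decreases and then increases in it.

\medskip\noindent\textbf{(N)} Suppose $\Theta=\R$. Let $\mathcal H\subset\R^n$ consist of $0$ and all vectors $(m(\alpha+\beta^TX_i))_{i\le n}$. For any non-negative vector $F$, the set $\{[w]_F:w\in\mathcal H\}$ is a VC-subgraph class with envelope $F$. Its $\epsilon$-covering number in $\|\cdot\|_n$ is at most $(2+\|F\|_n/\epsilon)^D$, with $D$ depending only on $p$ \cite[Section 2.6]{vdV}.

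\medskip\noindent\textbf{(D)} Let $\mathcal G\subset\R^n$ be non-random, with $\epsilon$-covering numbers at most $(2+M/\epsilon)^D$. For $r>0$ and $\nu\ge1$, with probability at least $1-2e^{-\nu}$,
\[
\sup\{|S(f)|:f\in\mathcal G,\ \|f\|_n\le r\}\le C_D\,r\sqrt{\nu+\log(2+M/r)} .
\]
This is Dudley's inequality \cite[Theorem 8.1.6]{Vershynin}. It uses only that the $\xi_i$ on the support of $\mathcal G$ are independent, centred and bounded by one.

\subsection{Consistency}
\label{appcons}
We prove sufficiency in Theorem \ref{consistency}(a). Work on the event $\Pn\Phi(Y)\le A$. Its probability is uniformly close to one for large $A$, and for a fixed population tends to one if $A>E\Phi(Y)$. Convexity gives $\Phi(Y_i)\ge\Phi(\hat h_i)+\hat\eta_i(Y_i-\hat h_i)$, so by \eqref{fit}
\begin{equation}
\Pn\Phi(\hat h)\le\Pn\Phi(Y)+1/n\le A+1. \label{entropy}
\end{equation}
This is the familiar minimum entropy property of the fitted values \cite{Csiszar,Borwein}. By \eqref{C} with $\delta=0$, $\Phi(y)/|y|\to\infty$. Hence the $Y^z$ are uniformly integrable, and $\hat\mu_1(z)-\mu(z)\to0$. By \eqref{fit}, also $\Pz{z}\hat h-\mu(z)\to0$. By \eqref{entropy}, the $\hat h_i$ are uniformly integrable with respect to $\Pn$.

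We next show that if $\M$ is unbounded, there is a constant $K$ such that, apart from an event of vanishing probability,
\begin{equation}
|\hat\alpha_z-\hat\alpha_{z'}|\le K\quad\mbox{for all }z,z'. \label{intercepts}
\end{equation}
By symmetry suppose $\sup\M=\infty$. Choose $y_0\in\M$ and $c>0$ with $\mu(z')\ge y_0+3c$ for all $z'$ and $n$. Then $\Pz{z'}(\hat h-y_0)^+\ge2c$. By uniform integrability, values above some constant $M>y_0$ contribute at most $c$ to this average. So a fraction at least $q=c/(M-y_0)$ of group $z'$ lies in the half-space $\{x:\hat\alpha_{z'}+\hat\beta^Tx>g(y_0)\}$. By (U) and $p=o(n)$, a fraction at least $q/2$ of group $z$ lies there too. These patients have $\hat h_i\ge m\{g(y_0)+\hat\alpha_z-\hat\alpha_{z'}\}$. Since $\Pz{z}|\hat h|$ is bounded and $m(\eta)\to\infty$, this bounds $\hat\alpha_z-\hat\alpha_{z'}$ above. Exchanging $z$ and $z'$ gives \eqref{intercepts}.

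Now $u_i=m\{g(\hat h_i)+\hat\alpha_z-\hat\alpha_{Z_i}\}$. By \eqref{C}, \eqref{intercepts} and monotonicity of $m$, for each $\epsilon>0$ there is an $M$ such that $|u_i|>M$ implies $|u_i|\le\epsilon\Phi(\hat h_i)$. This is trivially true when $\M$ is bounded. Applying (U) to $[u]_M$ and \eqref{entropy} to the remainder gives
\[
|\Pn u-\Pz{z}u|\le O_p\big(M\sqrt{(p+1)/n}\big)+(1+1/\hat\pi_z)\,\epsilon(A+1).
\]
As $\Pn u=\hat\mu_2(z)$ and $\Pz{z}u=\Pz{z}\hat h$, consistency follows.

Randomisation entered only through (U) and the weak law within groups. In the setting of Section \ref{strat}, given the strata and assignments, each stratum by treatment cell is an independent sample from its stratum. Applying (U) and the weak law cell by cell gives the same limits for $\Pz{z}$, and $\Pn\Phi(Y)\le\sum_z\Pn\Phi(Y^z)$. The proof therefore carries over.

For Theorem \ref{consistency}(b), consider the upper end of $\M$. For any $\epsilon>0$ and all large $\mu$,
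\[
g(\mu\sqrt{\log\mu})-g(\mu)\ge\frac{\frac12\log\log\mu}{\epsilon\log\log(\mu^2)}\ge\frac1{4\epsilon}.
\]
So $g$ is unbounded above and $m\{g(\mu)+\delta\}\le\mu\sqrt{\log\mu}$ eventually. Also $\Phi(\mu)\ge(\mu/2)g(\mu/2)\ge c\mu\log\mu/\log\log\mu$ for some $c>0$. The lower end is symmetric, and \eqref{C} follows.

\subsection{Convergence of the predictions}
\label{appconv}
In this subsection and the next we prove Theorem \ref{normality}(a). Let $L=\sup V$. Then $\Theta=\R$, $m$ is $L$-Lipschitz, \eqref{C} holds, and
\begin{equation}
\{y-m(\eta)\}^2\le2L\,\ell(y,\eta). \label{quad}
\end{equation}
In particular the outcomes have finite variance. If $\bar\eta=(\eta+\eta')/2$ and $\bar m=m(\bar\eta)$, then
\[
\ell(y,\eta)+\ell(y,\eta')-2\ell(y,\bar\eta)=\ell(\bar m,\eta)+\ell(\bar m,\eta')\ge\{m(\eta)-m(\eta')\}^2/(4L).
\]
Hence the fitted values $h_\theta$ and $h_{\theta'}$ at any two parameter values satisfy
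\begin{equation}
\|h_\theta-h_{\theta'}\|_n^2\le4L\{R_n(\theta)+R_n(\theta')-2\inf R_n\}. \label{mid}
\end{equation}

Every sequence of linear functions $w\mapsto\theta_j^Tw$ has a subsequence converging pointwise in $[-\infty,\infty]$, a fact used in the theory of extended exponential families \cite{Eck}. This is clear if the $\theta_j$ are bounded. Otherwise we may assume that $|\theta_j|\to\infty$ and $\theta_j/|\theta_j|\to v$. The functions then tend to $\pm\infty$ off the hyperplane $v^\perp$, and on it we use induction on the dimension.

Extend $m$ and $\ell(y,\cdot)$ to $\pm\infty$ by continuity, write $\ell_\theta=\ell(Y,\alpha_Z+\beta^TX)$, and let
\[
R^*=\lim_{M\to\infty}\inf_\theta E\min(\ell_\theta,M)\le E\Phi(Y).
\]
Choose $\theta_M$ with $E\min(\ell_{\theta_M},M)\le R^*+1/M$, and a subsequence along which the linear predictors converge pointwise to some $\eta^*(x,z)$. Fatou's lemma gives $E\ell(Y,\eta^*)\le R^*$. By \eqref{quad}, $h^*=m(\eta^*)$ is square integrable. If the model is correct we may take $\eta^*$ to be the true linear predictor, since this minimises the conditional expected deviance.

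Applying (U) to $\min(\ell_\theta,M)$ for each $M$ gives $\inf R_n\ge R^*-o_p(1)$. For the observed sample, take $\theta=\hat\theta$ and $\theta'=\theta_M$ in \eqref{mid} and let $M\to\infty$. With $e_i=|\hat h_i-h^*(X_i,Z_i)|$, this gives
\[
\|e\|_n^2\le4L\{1/n+\Pn\ell(Y,\eta^*)-\inf R_n\}=o_p(1).
\]

It remains to pass to the predictions under treatment $z$ for all patients. Put $u_i^*=h^*(X_i,z)$. We have $\Pz{z}\min(|u-u^*|,1)\to0$, and so $\Pn\min(|u-u^*|,1)\to0$ by (U). With probability tending to one $|u_i-\hat h_i|\le C$, by \eqref{intercepts} or because $\M$ is bounded. Thus $|u-u^*|\le e+\min(|u-u^*|,G)$, where $G=C+|h^*(X,Z)|+|h^*(X,z)|$ is square integrable. For $M\ge1$,
\[
\Pn\min(|u-u^*|,G)^2\le M^2\,\Pn\min(|u-u^*|,1)+\Pn G^21(G>M).
\]
Letting $n$ and then $M$ tend to infinity gives $\|u-u^*\|_n\to0$ in probability. By \eqref{fit}, $Eh^*(X,z)=\mu(z)$.

\subsection{Asymptotic normality}
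\label{appnorm}
By \eqref{fit},
\[
\hat\mu_2(z)-\mu(z)=\Pn\psi_z-\pi_z^{-1}n^{-1/2}S(u-u^*)+O(1/n).
\]
We show that $S(u-u^*)=o_p(1)$. This gives \eqref{linear}. It also gives $\|\hat\psi_z-\psi_z\|_n\to0$ by Appendix \ref{appconv}, which proves consistency of the covariance estimator.

The usual equicontinuity argument needs an envelope for the predictions, and none is available in advance. We build a sequence of random envelopes, each of which ignores the assignments of the patients on whom it is large. The conditioning argument follows the idea of stopping sets \cite{Zuyev}, and the layered truncation resembles that of Ossiander \cite{Ossiander}.

Condition on all covariates and potential outcomes. If $\M$ is bounded, the claim follows from (N) and (D) with a constant envelope. Assume that it is unbounded, and put
\[
\hat\delta_{z'}=\hat\alpha_{z'}-\hat\alpha_1,\qquad a_i=1+LK+\max_{z'}|Y_i^{z'}|+|u_i^*|,\qquad c^j=4^{j+1}a .
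\]
There are constants $C$ and $r_n\to0$, with $0<r_n\le1$, such that the following event $\mathcal E$ has unconditional probability tending to one: \eqref{intercepts} holds, $\|u-u^*\|_n\le r_n$, and $\Pn\Phi(Y)$, $\|a\|_n$, $\|u\|_n$ and $\|\hat h\|_n$ are at most $C$. Let $J$ be the largest integer with $4^J\le n$.

\paragraph{Step 1: modified fits.}
For $1\le j\le J$, let $\Gamma_j$ be a $4^{-j}$-net of $[-K,K]^k$ in the maximum norm, with at most $(C4^j)^k$ points. Fix $\gamma\in\Gamma_j$. The derivative of $t\mapsto\ell(Y_i,t+\gamma_{Z_i})$ is $\phi_i(t)=m(t+\gamma_{Z_i})-Y_i$, and $|\phi_i(t)-m(t)|\le a_i$. Define
\[
\tilde\phi_i(t)=\operatorname{median}\Big[\min\{-4^ja_i,\,m(t)+a_i\},\ \phi_i(t),\ \max\{4^ja_i,\,m(t)-a_i\}\Big].
\]
This function is continuous and non-decreasing, and has two further properties.
\begin{enumerate}
\item[(i)] It lies between $(1-2\cdot4^{-j})\phi_i$ and $\phi_i$. Indeed it differs from $\phi_i$ only where $|\phi_i|>4^ja_i$, and is then closer to zero by at most $2a_i$.
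\item[(ii)] If $|m(t)|>2\cdot4^ja_i$, it equals $m(t)-a_i\operatorname{sgn}m(t)$, whatever the value of $Z_i$.
\end{enumerate}
Let $\tilde\ell_i(t)$ be the integral of $\tilde\phi_i$ from $g(Y_i)-\gamma_{Z_i}\in[-\infty,\infty]$ to $t$. It is convex, and by (i)
\begin{equation}
(1-2\cdot4^{-j})\,\ell(Y_i,t+\gamma_{Z_i})\le\tilde\ell_i(t)\le\ell(Y_i,t+\gamma_{Z_i}). \label{sandwich}
\end{equation}
Let $\tilde R(\vartheta)=n^{-1}\sum_i\tilde\ell_i\{\vartheta^T(1,X_i)\}$, and let $\tilde\vartheta$ be the unique minimiser of $\tilde R(\vartheta)+\lambda|\vartheta|^2$. We choose one $\lambda>0$ so small that $\tilde R(\tilde\vartheta)\le\inf\tilde R+4^{-j}$ for each of the $k^n$ assignment vectors. Put
\[
\tilde t_i=\tilde\vartheta^T(1,X_i),\qquad v_i^{j,\gamma}=m(\tilde t_i),\qquad F^{j,\gamma}=\max(c^j,2|v^{j,\gamma}|),\qquad I=\{i:F_i^{j,\gamma}>c_i^j\}.
\]

By (ii), changing the assignments of patients in $I$ does not change the gradient of the penalised objective at $\tilde\vartheta$. By strict convexity it therefore changes neither $\tilde\vartheta$ nor $I$. The assignment vectors thus split into cells, on each of which $I$, $F^{j,\gamma}$ and the assignments outside $I$ are fixed, while those in $I$ are unrestricted. \emph{Conditional on the cell, the $Z_i$ with $i\in I$ are independent and have their original distribution.}

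\paragraph{Step 2: the envelopes nearly contain $u$.}
On $\mathcal E$, choose $\gamma\in\Gamma_j$ within $4^{-j}$ of $\hat\delta$, and write $v^j$ and $F^j$ for the corresponding vectors. Put $v^0=0$ and $F^0=c^0$. By \eqref{quad} and the Lipschitz property, for $|s|\le1$,
\[
\ell(y,\eta+s)\le(1+|s|)\ell(y,\eta)+L|s|.
\]
Replacing $\hat\delta$ by $\gamma$ in the fitted model therefore gives an average deviance of at most $\inf R_n+C4^{-j}$. Here we use \eqref{fit}, $1/n\le4^{-j}$ and $\inf R_n\le\Pn\Phi(Y)\le C$. By \eqref{sandwich} and the choice of $\tilde\vartheta$, the linear predictor $\tilde t_i+\gamma_{Z_i}$ also has average deviance at most $\inf R_n+C4^{-j}$. So by \eqref{mid}, $\tilde h_i=m(\tilde t_i+\gamma_{Z_i})$ satisfies $\|\hat h-\tilde h\|_n\le C2^{-j}$. Moreover
\[
|u_i|\le|v_i^j|+3LK+|\hat h_i-\tilde h_i|\le F_i^j+|\hat h_i-\tilde h_i| .
\]
We also have $F^j\ge|u^*|$, and $|\tilde h_i-v_i^j|\le LK$. Hence, for $0\le j\le J$,
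\begin{equation}
\|(|u|-F^j)^+\|_n\le\rho_j:=\min(r_n,C2^{-j}),\qquad \|F^j\|_n\le C4^j. \label{envelope}
\end{equation}
For large $n$ we have $F^J\ge n\ge\sqrt n\|u\|_n\ge|u|$.

\paragraph{Step 3: summing over layers.}
For non-negative $f$ and $F$, let $\Lambda(w;f,F)=\operatorname{sgn}(w)\{\min(|w|,F)-f\}^+$ be the part of $w$ between heights $f$ and $F$. Telescoping the vectors $[u]_{F^j}$ gives
\begin{equation}
u-u^*=([u]_{c^0}-u^*)+\sum_{j=0}^{J-1}\big\{\Lambda(u;F^j,F^{j+1})-\Lambda(u;F^{j+1},F^j)\big\}. \label{telescope}
\end{equation}
The first term has norm at most $r_n$ and lies in a translate of the non-random class in (N). So (D) applies to it.

Each remaining term has the form $\Lambda(u;F^l,F^j)$ with $|l-j|=1$. Split it as
\begin{equation}
\Lambda(u;F^l,c^j)+\Lambda\{u;\max(F^l,c^j),F^j\}. \label{split}
\end{equation}
By \eqref{envelope}, both parts have norm at most $\rho_l$. Define
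\[
\mathcal G(f,F)=\big\{\Lambda\{w;\max(f,2|w'|),F\}:w,w'\in\mathcal H\big\}.
\]
Each coordinate of a member of this class is a Lipschitz function of the corresponding coordinates of $[w]_F$ and $[w']_F$. By (N), the covering numbers are at most $(2+3\|F\|_n/\epsilon)^{2D}$.

The first part of \eqref{split} belongs to the non-random class $\mathcal G(c^l,c^j)$. The second belongs to $\mathcal G\{\max(c^l,c^j),F^{j,\gamma}\}$ for the selected $\gamma$, and is zero if $j=0$. For each fixed $\gamma$, this class is constant on the cells of Step 1, and all its members vanish outside $I$. We may therefore apply (D) to it conditionally on the cell.

Apply (D) to all these classes, for every $\gamma\in\Gamma_j$, with radius $\rho_l$ and with $\nu+C'j$ in place of $\nu$. If $C'$ is large enough, the total failure probability is at most $C\sum_j(C4^j)^ke^{-\nu-C'j}\le Ce^{-\nu}$. On $\mathcal E$ and outside these failure events, \eqref{envelope} and \eqref{telescope} give
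\[
|S(u-u^*)|\le C\sum_{l\ge0}\rho_l\sqrt{\nu+l+\log(1/\rho_l)} .
\]
The right side tends to zero by dominated convergence, because $r_n\to0$ and $\rho_l\le C2^{-l}$. Since $\nu$ is arbitrary, $S(u-u^*)=o_p(1)$. This completes the proof of Theorem \ref{normality}(a).

\section{Counterexamples}
By changing the sign of $Y$ we may assume that the offending end of $\M$ is $+\infty$. We set $m(\eta)=\infty$ for $\eta\ge\sup\Theta$. Throughout, $y_1>y_2=\dots=y_k$ are points of $\M$ and $\Delta=g(y_1)-g(y_2)$.

\subsection{Necessity of \eqref{C}}
If \eqref{C} fails, then either $\sup\Theta<\infty$, or $\sup\Theta=\infty$ and there are $c,\delta>0$ such that $m\{g(s)+\delta\}\ge c\Phi(s)$ along a sequence $s\to\infty$. In the first case let $s\to\infty$ and take $n=\lceil s^2\rceil$. In the second take $n=\lceil\Phi(s)\rceil$ and $\Delta=\delta$.

Let $X$ be binary with $P(X=1)=1/n$. Let $Y^z=y_z$ if $X=0$ and $Y^z=s$ if $X=1$. In both cases $E\Phi(Y^z)$ is bounded and $\mu(z)\to y_z$, so the sequence is admissible. With probability tending to $\pi_2/e$, exactly one patient has $X=1$ and is in group 2. The model then fits exactly, and
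\[
\hat\mu_2(1)=(1-1/n)y_1+m\{g(s)+\Delta\}/n .
\]
The last term is infinite or bounded away from zero. This completes the proof of Theorem \ref{consistency}(a).

\subsection{Fixed populations}
\label{appfixed}
Choose $\epsilon>0$ with $y_z\pm\epsilon\in\M$ for all $z$, and put $\kappa=\epsilon/4$. For increasing sequences $s_j,x_j\to\infty$, with $x_0=1$, put $N_j=\lceil x_js_j/\kappa\rceil$. Let $X$ take each of the values $0$ and $1$ with probability $1/4$, the value $x_j$ with probability $1/N_j$ for $j\ge1$, and the value $1/2$ otherwise. Let
\[
Y^z=y_z+\epsilon\{1(X=1)-1(X=0)\}.
\]
Then $\mu(z)=y_z$ and $E\{X(Y^z-y_z)\}=\kappa$. We require
\begin{equation}
\sum_j\frac1{N_j}<\frac12,\qquad\sum_j\frac1{s_j}<\infty,\qquad N_j\sum_{l>j}\frac1{N_l}\to0,\qquad \frac{x_{j-1}\{1+|g(2s_j)|\}}{x_j}\to0. \label{lacunary}
\end{equation}
The second condition gives $E(X)<\infty$.

Take $n=N_j$. Let $\Omega_j$ be the event that exactly one patient has $X=x_j$, that this patient is in group 2, and that all others have $X\le x_{j-1}$. Then $P(\Omega_j)\to\pi_2/e$. We claim that on $\Omega_j$, apart from an event of vanishing probability,
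\begin{equation}
\hat\mu_2(1)-\mu(1)\ge\frac{m\{g(s_j/2)+\Delta/2\}}{N_j}-O_p(N_j^{-1/2}). \label{lower}
\end{equation}

To solve the score equations, prescribe the extreme patient's fitted value $y\in[s_j/2,2s_j]$, so that $\beta=\{g(y)-\alpha_2\}/x_j$. For $\alpha_2$ near $g(y_2)$, \eqref{lacunary} gives $\beta X_i=o(1)$ uniformly over the other patients and over $y$. Also $y/n\to0$. The sum of the fitted values in group 2 is continuous and strictly increasing in $\alpha_2$. So the score equation for that group has a root $\alpha_2=g(y_2)+o_p(1)$, uniformly in $y$, which depends continuously on $y$. The other groups' equations then give $\alpha_z=g(y_z)+o_p(1)$ in the same way.

Since $E(X)<\infty$, the score for the slope is
\[
\Pn X(Y-h_\theta)=\kappa-x_jy/n+o_p(1)=\kappa(1-y/s_j)+o_p(1),
\]
uniformly in $y$. It changes sign on $[s_j/2,2s_j]$, and so has a zero there. By convexity and full rank of the design, this solution is the unique minimiser of $R_n$.

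The extreme patient's prediction under treatment 1 is therefore at least $m\{g(s_j/2)+\Delta/2\}$. The other predictions $u_i$ under treatment 1 are bounded by a constant $M$. By (U) and the score equation for group 1,
\[
\Pn[u]_M=\Pz{1}[u]_M+O_p(n^{-1/2})=\hat\mu_1(1)+O_p(n^{-1/2}).
\]
This proves \eqref{lower}. In each application below, \eqref{lacunary} is met by choosing the $s_j$ successively large enough.

\paragraph{Theorem \ref{consistency}(c).}
Here $g(s)=O(\log s)$. Take $x_j=(\log s_j)^2$ and $s_j\ge2^j$, so that all moments of $X$ are finite. If $\sup\Theta<\infty$, the right side of \eqref{lower} is infinite for large $j$. Otherwise choose $\Delta\ge6/c$. For large $s$, the value $s'=m\{g(s)+\Delta/2\}$ satisfies
\[
\frac\Delta2=\int_s^{s'}\frac{dy}{V(y)}\le\frac{\log(s'/s)}{c\log\log s},
\]
so $s'\ge s(\log s)^3$. The first term in \eqref{lower} then tends to infinity.

\paragraph{Theorem \ref{normality}(b).}
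Here $g(s)=o(s)$. Take $x_j=[s_j\{1+|g(2s_j)|\}]^{1/2}$, which is $o(s_j)$. The first term in \eqref{lower} is at least $s_j/(2N_j)$, and $s_j/\sqrt{N_j}\sim(\kappa s_j/x_j)^{1/2}\to\infty$.

\paragraph{Theorem \ref{poisson}(b).}
Take $x_j=jx_{j-1}\log s_j$, with $s_j$ so large that $x_j/s_j\to0$ and $\omega_{N_j}/x_j\to\infty$. This is possible because $\omega_n/\log n\to\infty$. The first term in \eqref{lower} is at least a constant multiple of $1/x_j$, which dominates $N_j^{-1/2}$.

\subsection{Many covariates and separate slopes}
\label{apprestr}
Take two treatments and linear regression on a categorical covariate. Half of the population is in one category, with $Y^1=1$ and $Y^2=0$. The rest is spread evenly over $\lceil cn\rceil$ categories, with $Y^1=Y^2=0$. The estimate $\hat\mu_2(1)-\hat\mu_2(2)$ averages the category differences with weights $n_{s1}n_{s2}/n_s$, whose expectations given $n_s$ are $\pi_1\pi_2(n_s-1)^+$. It therefore converges to $\{2-2c(1-e^{-1/(2c)})\}^{-1}$, which exceeds the true value $1/2$ for every $c>0$.

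For a model with separate slopes, use the population of Appendix \ref{appfixed}, but choose $N_j$ first and $x_j$ afterwards. If $N_j$ is large enough, then on $\Omega_j$ the sample covariance of $X$ and $Y$ in group 1 is positive with probability close to one. The fitted slope in that group is then positive, and does not depend on $x_j$. There are finitely many possible data sets for the other patients. So $x_j$ can be taken so large that $\hat\mu_2(1)\ge j$ for all those with positive slope.

\section{Poisson regression}
Take $\mu_0=1$, so that $m(\eta)=e^\eta$ and $\Phi(y)=y\log y-y+1$.

\subsection{Consistency and rate}
Put $\zeta_n=\Pn(\hat h\hat\eta^+)/\log n$. By \eqref{fit}, $\Pn\hat h=O_p(1)$, and so $\max_i\hat\eta_i\le\log n+O_p(1)$. Using \eqref{fit}, $\eta e^\eta\ge-1$ and $\eta^+\le e^\eta$, we obtain for any $M$
\[
\Pn\hat h\hat\eta^+\le2+\Pn Y\hat\eta^+\le2+M\,\Pn\hat h+\{\log n+O_p(1)\}\,\Pn Y1(Y>M).
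\]
Hence $\zeta_n=o_p(1)$ if $E(Y)<\infty$. If $E(Y\log^+Y)<\infty$, then \eqref{entropy} gives $\zeta_n=O_p(1/\log n)$.

Truncate at $n^{1/4}$. We have $\Pn\hat h1(\hat h>n^{1/4})\le4\zeta_n$, and (U) has error $O_p(n^{-1/4})$ for the truncated predictions. Writing $\epsilon_n=\zeta_n+n^{-1/4}$, it follows that
\begin{align*}
\hat\mu_1(z')&=\Pz{z'}\min\{\hat h(X,z'),n^{1/4}\}+O_p(\epsilon_n)\\
&\le\Pz{z}\hat h(X,z')+O_p(\epsilon_n)=e^{\hat\alpha_{z'}-\hat\alpha_z}\{\hat\mu_1(z)+O_p(1/n)\}+O_p(\epsilon_n).
\end{align*}
Exchanging $z$ and $z'$ shows that $e^{\hat\alpha_z-\hat\alpha_{z'}}=\hat\mu_1(z)/\hat\mu_1(z')+O_p(\epsilon_n)$. Therefore
\[
\hat\mu_2(z)=\sum_{z'}\hat\pi_{z'}e^{\hat\alpha_z-\hat\alpha_{z'}}\Pz{z'}\hat h=\hat\mu_1(z)+O_p(\epsilon_n),
\]
which proves Theorem \ref{poisson}(a).

\subsection{A necessary condition for the root-$n$ rate}
We prove Theorem \ref{poisson}(c). Let $\tilde h_i=\exp(\tilde\alpha+\tilde\beta X_i)$ be the Poisson fit without treatment terms, which does not depend on the assignments. Almost surely, for large $n$, it exists and has $\tilde\beta>0$, because $\Pn(XY)/\Pn Y$ lies strictly between $\Pn X$ and $\max_iX_i$. Let $\tilde R$ be the value of $R_n$ at this fit, and put $D_n=n(\tilde R-\inf R_n)$.

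Root-$n$ consistency gives $\hat\delta_z=\hat\alpha_z-\hat\alpha_1=\log\{\hat\mu_2(z)/\hat\mu_2(1)\}=O_p(n^{-1/2})$. Replacing every $\hat\alpha_z$ by $\hat\alpha_1$ and using \eqref{fit},
\[
D_n\le1+\sum_i\big\{\hat h_i(e^{-\hat\delta_{Z_i}}-1)+Y_i\hat\delta_{Z_i}\big\}=O_p(1).
\]
On the other hand, $\log\tilde h_i\pm n^{-1/2}\xi_i$ are linear predictors in the full model. Since $e^t\le1+t+t^2$ for $|t|\le1$, they show that
\[
|S(Y-\tilde h)|\le D_n+\Pn Y=O_p(1).
\]
Given the covariates and outcomes, the Paley--Zygmund inequality gives $|S(Y-\tilde h)|\ge c\|Y-\tilde h\|_n$ with probability at least $c$, where $c>0$ depends only on $\pi_z$. Hence $\|\tilde h\|_n=O_p(1)$.

For some $M$, therefore, $\|\tilde h\|_n\le M$ infinitely often with positive probability. Fix such a sample path on which the empirical distribution of $X$ converges uniformly and the strong law holds for $Y$, $XY$ and $(1+|X|)^21(|X|>N)$ for all integers $N$. Restrict attention to those $n$ with $\|\tilde h\|_n\le M$.

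Since $\Pn\tilde h\to E(Y)>0$, the Cauchy--Schwarz inequality shows that eventually a fraction at least $q>0$ of patients has $\tilde h_i\ge E(Y)/2$. Choose $x_0$ with $P(X>x_0)<q$. Then $\tilde\alpha+\tilde\beta x_0\ge\log\{E(Y)/2\}$. Since $P(X>x_0+1)>0$, the bound $\|\tilde h\|_n\le M$ bounds $\tilde\alpha+\tilde\beta(x_0+1)$ above. So $(\tilde\alpha,\tilde\beta)$ has a subsequential limit $(\alpha,\beta)$ with $\beta\ge0$, and Fatou's lemma gives $E(e^{2\beta X})<\infty$. Finally,
\[
\Pn(1+|X|)\tilde h\,1(|X|>N)\le M\|(1+|X|)1(|X|>N)\|_n ,
\]
and the limit of the right side vanishes as $N\to\infty$. Both score equations therefore pass to the limit, giving $E(e^{\alpha+\beta X})=E(Y)$ and $E(Xe^{\alpha+\beta X})=E(XY)$. This is \eqref{tilt}, and $\beta>0$ because $\Cov(X,Y)>0$.

\end{document}
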